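\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\fmod}{\opname{mod}}
\newcommand{\per}{\opname{per}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Loc}{\opname{Loc}}
\newcommand{\add}{\opname{add}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\soc}{\opname{soc}}
\newcommand{\cok}{\opname{cok}}
\newcommand{\Cone}{\opname{Cone}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\Ext}{\opname{Ext}}
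\newcommand{\Tor}{\opname{Tor}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}

\numberwithin{equation}{section}

\begin{document}

\title{Recollements of algebras with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a finite-dimensional algebra with two simple modules over an arbitrary field. We prove that $A$ is derived equivalent to a quasi-hereditary algebra if and only if its derived category is stratified by division algebras. It is derived equivalent to a properly, respectively standardly, stratified algebra if and only if $\cd^b(\fmod A)$, respectively $\cd^-(\Mod A)$, has a non-trivial recollement. For unbounded derived categories, all such recollements with a given local algebra $C$ on the right come from stratifying ideals, up to derived equivalence, precisely when $C$ satisfies one half of the depth formula. We also construct an algebra with two simple modules which is not derived simple, although no algebra derived equivalent to it has a non-trivial stratifying ideal.
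\end{abstract}

\maketitle

\section{Introduction}

A stratifying ideal, in the sense of Cline, Parshall and Scott \cite{CPS88,CPS96}, cuts the derived category of an algebra into two smaller derived categories glued by a recollement. Quasi-hereditary, properly stratified and standardly stratified algebras are defined by chains of such ideals. These classes are not closed under derived equivalence, but one may try to recognise their derived equivalence classes from the recollements alone. Liu and Yang raised this problem in the following form.

\begin{question}[{\cite[Question 1.1]{LY}}]\label{q:LY}
If the derived category of a finite-dimensional algebra $A$ is stratified by finite-dimensional division algebras, must $A$ be derived equivalent to a quasi-hereditary algebra?
\end{question}

They proved that the answer is yes when $A$ has two simple modules and both factors are the base field \cite[Theorem 1.2]{LY}. Kalck \cite{Kalck} showed that it is no for three simple modules. Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY2} found a recollement, also with three simple modules, which is not equivalent to one induced by a stratifying ideal. So the restriction to two simple modules has to stay. In this paper we remove the restriction on the factors.

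\begin{theorem}[=\ref{t:main}]\label{t:1}
Let $A$ be a finite-dimensional algebra with two simple modules over any field.
\begin{itemize}
\item[(a)] $A$ is derived equivalent to a quasi-hereditary algebra if and only if $\cd(\Mod A)$ has a stratification whose simple factors are division algebras.
\item[(b)] $A$ is derived equivalent to a properly stratified algebra if and only if $\cd^b(\fmod A)$ has a non-trivial recollement.
\item[(c)] $A$ is derived equivalent to a standardly stratified algebra if and only if $\cd^-(\Mod A)$ has a non-trivial recollement.
\end{itemize}
\end{theorem}

Part (a) settles Question~\ref{q:LY} for two simple modules. It also extends the dichotomy \cite[Theorem 1.3]{LY} from algebraically closed fields to all fields (Corollary~\ref{c:dichotomy}). In (b) and (c) the factors are arbitrary algebras.

It is natural to expect one more statement in this series: that every non-trivial recollement of the unbounded category $\cd(\Mod A)$ comes from a stratifying ideal, up to derived equivalence. This is false, and we determine exactly when it holds. Write $\nu$ for the derived Nakayama functor and $\inf E$ for the lowest degree in which a complex $E$ has cohomology. We say that a finite-dimensional local algebra $C$ satisfies the \emph{depth inequality} if
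\begin{equation}\label{eq:depth}
\inf(M\lten_C N)\leq \inf M+\inf N
\end{equation}
for all non-zero $M\in\cd^b(\fmod C)$ and $N\in\cd^b(\fmod C^{\op})$. The left-hand side is allowed to be $-\infty$.

\begin{theorem}[=\ref{t:criterion} and \ref{t:depth}]\label{t:2}
Consider non-trivial recollements of $\cd(\Mod A)$ by $\cd(\Mod B)$ and $\cd(\Mod C)$, where $A$ is finite-dimensional with two simple modules and $C$ is local.
\begin{itemize}
\item[(a)] Such a recollement is stratifying up to derived equivalence if and only if $X=j_!(C)$ satisfies $\Hom(\nu X,X[p])=0$ for all $p<0$.
\item[(b)] Fix a finite-dimensional local algebra $C$. All such recollements, for all $A$ and $B$, are stratifying up to derived equivalence if and only if $C$ satisfies the depth inequality.
\end{itemize}
\end{theorem}

Passing to a different recollement of the same category does not always help.

\begin{theorem}[=\ref{t:example}]\label{t:3}
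Over every field there is a $32$-dimensional algebra $A$ with two simple modules which is not derived simple, and such that no algebra derived equivalent to $A$ has a non-trivial stratifying ideal.
\end{theorem}

Liu and Yang control the gluing bimodule of the recollement by Hochschild cohomology. This already fails for division algebras: over $\mathbb{R}$, the two simple $\mathbb{C}$-$\mathbb{C}$-bimodules can be placed arbitrarily far apart without creating negative Hochschild cohomology. We use the powers of $\nu$ instead. They force the lowest negative self-extensions of a silting object to be nilpotent in a suitable sense (Proposition~\ref{p:nilpotent}), and we apply this to the silting complements of $X$. The idea of using these powers comes from the lower Serre dimension of Elagin and Lunts \cite{EL}, which Elagin computed for graded Kronecker quivers \cite{Elagin}. The relevance of completing $X$ to a tilting complex was observed in \cite[Section 2]{AKLY2}; see also \cite{LVY}. In related recent work, Chen, Cruz and Koenig \cite{CCK} characterise stratified algebras by half recollements that are assumed to be stratifying, and Adachi and Tsukamoto \cite{AT} realise suitable triangulated categories by differential graded analogues of standardly stratified algebras.

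Section~\ref{s:main} contains the positive results. The counterexamples, which complete the proofs of Theorems~\ref{t:2} and~\ref{t:3}, are in Section~\ref{s:example}.

\smallskip

We fix a field $k$ and put $D=\Hom_k(?,k)$. Algebras and functors are $k$-linear, and modules are right modules unless stated otherwise.

\section{Preliminaries}

We collect what we need on silting objects, recollements, stratified algebras and local algebras. The letter $A$ always denotes a finite-dimensional algebra, and $r(A)$ is its number of simple modules.

\subsection{Derived categories and silting objects}\label{ss:silting}
We abbreviate $\cd(\Mod A)$ to $\cd(A)$, and an undecorated $\Hom$ is taken in a derived category. The compact objects form the subcategory $\per A$. Each of them is represented by a \emph{minimal} bounded complex of finitely generated projective modules, that is, one whose differentials lie in the radical. The functor $\nu=?\lten_A DA$ satisfies
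\[
\Hom(E,\nu T)\cong D\Hom(T,E)
\]
naturally in $E\in\cd(A)$ and $T\in\per A$. Hence derived equivalences commute with $\nu$ on compact objects. In particular,
\begin{equation}\label{eq:nu}
\Hom(\nu T,T[p])=0\quad\text{for all }p<0
\end{equation}
whenever some derived equivalence sends $T$ to a finitely generated projective module, since it then sends $\nu T$ to a module as well.

An object $T\in\per A$ is \emph{presilting} if $\Hom(T,T[p])=0$ for $p>0$. It is \emph{silting} if also $\thick(T)=\per A$, and \emph{tilting} if also $\Hom(T,T[p])=0$ for $p<0$. The algebras derived equivalent to $A$ are the endomorphism algebras of tilting complexes \cite{Rickard}.

\begin{lemma}\label{l:ends}
Let $T$ be a minimal presilting complex in degrees $-\ell,\dots,0$, where $\ell>0$. Then $T^{-\ell}$ and $T^0$ have no common indecomposable summand.
\end{lemma}
\begin{proof}
A common summand gives a map $T^{-\ell}\to T^0$ outside the radical. This is a chain map $T\to T[\ell]$, and by minimality it is not null-homotopic.
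\end{proof}

We use two standard facts.
\begin{itemize}
\item[(S1)] (\cite[Section 2]{AI}) A basic silting object has $r(A)$ indecomposable summands. Let $X\oplus P$ be one, with $X$ and $P$ indecomposable. Let $P^+$ be the cone of a minimal left $\add X$-approximation of $P$, and $P^-$ the cocone of a minimal right $\add X$-approximation. Then $X\oplus P^{\pm}$ are basic silting objects, and $(P^-)^+\cong P\cong (P^+)^-$.
\item[(S2)] (\cite[Theorem 3.7]{IY}) If $X$ is presilting, the quotient functor induces a bijection from the silting subcategories of $\per A$ containing $X$ to the silting subcategories of $\per A/\thick(X)$.
\end{itemize}

Let $T$ be a silting complex. Put $\Gamma=\cEnd_A(T)$, the differential graded endomorphism algebra, and $\Gamma_0=H^0\Gamma=\End(T)$. By \cite{Keller},
\[
F=\cHom_A(T,?):\cd(A)\longrightarrow\cd(\Gamma)
\]
is an equivalence with quasi-inverse $?\lten_\Gamma T$. Since $\Gamma$ has no cohomology in positive degrees, $\cd(\Gamma)$ has a standard $t$-structure with heart $\Mod\Gamma_0$. For the same reason, if a right and a left dg module $E$ and $E'$ have no cohomology above degrees $s$ and $s'$, then $E\lten_\Gamma E'$ has none above $s+s'$, and
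\begin{equation}\label{eq:top}
H^{s+s'}(E\lten_\Gamma E')\cong H^sE\ten_{\Gamma_0}H^{s'}E'.
\end{equation}

\subsection{Recollements and ladders}\label{ss:recollement}
We consider recollements \cite{BBD} of the form
\begin{equation}\label{eq:R}
\xymatrix{\cd(B)\ar[rr]|{i_*}&&\cd(A)\ar[rr]|{j^*}\ar@/^15pt/[ll]|{i^!}\ar@/_15pt/[ll]|{i^*}&&\cd(C)\ar@/^15pt/[ll]|{j_*}\ar@/_15pt/[ll]|{j_!}}
\end{equation}
for algebras $B$ and $C$, and we always write $X=j_!(C)$. Every $E\in\cd(A)$ lies in a \emph{canonical triangle} $j_!j^*E\to E\to i_*i^*E\to j_!j^*E[1]$. The recollement is \emph{non-trivial} if $B\neq0\neq C$, and $A$ is \emph{derived simple} if no non-trivial one exists. A \emph{stratification} is obtained by iterating non-trivial recollements until all factors are derived simple. Recollements of $\cd^-(\Mod A)$ and $\cd^b(\fmod A)$ are understood to have outer terms of the same kind.

\begin{lemma}\label{l:recollement}
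The following hold for a recollement \eqref{eq:R}.
\begin{itemize}
\item[(a)] $B$ and $C$ are finite-dimensional, and $r(A)=r(B)+r(C)$. The global dimension of $A$ is finite exactly when those of $B$ and $C$ are.
\item[(b)] $X$ is compact, $\End(X)=C$, and $\Hom(X,X[p])=0$ for $p\neq0$. One can represent $X$ by a complex of $C$-$A$-bimodules so that $j_!=?\lten_CX$ and $j^*=\RHom_A(X,?)$.
\item[(c)] $i^*$ identifies $\per A/\thick(X)$ with a dense subcategory of $\per B$, that is, a full triangulated subcategory whose closure under summands is $\per B$.
\end{itemize}
\end{lemma}

Parts (a) and (b) are in \cite[Theorem I and Section 2]{AKLY1}, and (c) is \cite[Theorem 2.1]{Neeman}.

Conversely, let $X$ be compact with $\Hom(X,X[p])=0$ for $p\ne0$. The inclusion of $X^\perp=\{E\mid\RHom_A(X,E)=0\}$ has a left adjoint $L$. This functor kills the localising subcategory $\Loc(X)$ generated by $X$, and $L(A)$ is a compact generator of $X^\perp$. If $X^\perp$ has a compact generator $Y$ with $\Hom(Y,Y[p])=0$ for $p\neq0$, then there is a recollement \eqref{eq:R} with $B=\End(Y)$, $C=\End(X)$ and $j_!(C)=X$; see \cite{NS}.

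We say that \eqref{eq:R} \emph{extends downwards} if $j^*(A)\in\per C$, and that it \emph{extends upwards} if $X$ is perfect as a complex of left $C$-modules. By \cite[Section 3]{AKLY1}, these conditions mean that \eqref{eq:R} can be prolonged by one step, in the indicated direction, to a ladder of recollements. Thus \cite[Theorem III]{AKLY1} reads as follows.

\begin{lemma}\label{l:ladder}
The category $\cd^-(\Mod A)$ has a non-trivial recollement if and only if some non-trivial recollement \eqref{eq:R} extends downwards, if and only if some non-trivial one extends upwards. The category $\cd^b(\fmod A)$ has a non-trivial recollement if and only if some non-trivial recollement \eqref{eq:R} extends in both directions.
\end{lemma}

\subsection{Stratified algebras with two simple modules}\label{ss:stratified}
Let $e\in A$ be an idempotent. The ideal $AeA$ is \emph{stratifying} if multiplication $Ae\lten_{eAe}eA\to AeA$ is an isomorphism. Equivalently, $\cd(A/AeA)\to\cd(A)$ is fully faithful. This holds when $AeA$ is projective on one side \cite[Section 2.1]{CPS96}. A stratifying ideal gives a recollement \eqref{eq:R} with $B=A/AeA$, $C=eAe$ and $X=eA$. The ideal is \emph{non-trivial} if it is neither $0$ nor $A$.

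Suppose that $r(A)=2$. Then $A$ is \emph{right (left) standardly stratified} if $AeA$ is a projective right (left) module for some primitive idempotent $e$. It is \emph{properly stratified} if $AeA$ is projective on both sides for some primitive $e$ \cite{Dlab}. It is \emph{quasi-hereditary} if for some primitive $e$ the ideal $AeA$ is projective and both $eAe$ and $A/AeA$ are semisimple.

In a non-trivial recollement \eqref{eq:R} with $r(A)=2$, each of $B$ and $C$ has one simple module. After Morita equivalences we may, and always do, assume that they are local. We call the recollement \emph{stratifying up to derived equivalence} if there are an algebra $A'$, a stratifying ideal $A'eA'$ and a triangle equivalence $\cd(A)\to\cd(A')$ sending $X$ to $eA'$. For two simple modules this is the same as being equivalent to a stratifying recollement in the sense of \cite[Section 2]{AKLY2}.

\subsection{The depth inequality}
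Let $C$ be a finite-dimensional local algebra. If $C$ is commutative, the depth of a bounded complex $M$ is $\inf M$. So \eqref{eq:depth} is one half of the derived depth formula (see \cite{CJ}); the two halves are studied separately in \cite{KLS}. We need the following version of the Auslander--Buchsbaum formula.

\begin{lemma}\label{l:perfect}
Let $M\in\cd^b(\fmod C)$ and $N\in\cd^b(\fmod C^\op)$ be non-zero. If one of them is perfect, then equality holds in \eqref{eq:depth}. Moreover, a finite-dimensional $C$-module which is perfect is free.
\end{lemma}
\begin{proof}
By symmetry, let $M$ be a minimal bounded complex of free modules. Let $M^s$ be its lowest non-zero term and put $s'=\inf N$. Then $M\ten_CN$ has no cohomology below degree $s+s'$. In that degree its cohomology is the kernel of $M^s\ten_CH^{s'}N\to M^{s+1}\ten_CH^{s'}N$, which contains $M^s\ten_C\soc H^{s'}N\neq0$. Taking $N=C$ shows that $s=\inf M$. Both claims follow.
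\end{proof}

\begin{example}\label{ex:depth}
The depth inequality holds in the following two cases. To check it, we may assume that $M\lten_CN$ is bounded.

(1) Let $(\rad C)^2=0$. If $M$ is not perfect, its high syzygies are non-zero and semisimple. Then $(C/\rad C)\lten_CN$ is bounded, so $N$ is perfect. In either case Lemma~\ref{l:perfect} applies.

(2) Let $C$ be the group algebra of a finite $p$-group in characteristic $p$. Then $M\lten_CN\cong(M\ten_kN)\lten_Ck$. Hence $M\ten_kN$ is perfect, and Lemma~\ref{l:perfect} applies to $M\ten_kN$ and $k$.
\end{example}

\section{The main results}\label{s:main}

We first find a constraint on the negative self-extensions of a silting object. We then apply it to the sequence of silting complements of $X$. Either one of them is a tilting complement, or two consecutive ones violate the depth inequality.

\subsection{Negative self-extensions of silting objects}

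\begin{proposition}\label{p:nilpotent}
Let $T\in\per A$ be silting but not tilting, and let $m>0$ be maximal such that $H=\Hom(T,T[-m])\neq0$. Then the $n$-th tensor power of $DH$ over $\Gamma_0=\End(T)$ vanishes for $n\gg0$.
\end{proposition}
\begin{proof}
Let $T$ be a complex of finitely generated projective modules in degrees $s,\dots,s'$. Use the notation of Section~\ref{ss:silting}. There is an isomorphism $\cHom_A(T,T\ten_ADA)\cong D\Gamma$ of dg $\Gamma$-bimodules. Since $T$ is compact, it gives
\[
F\nu(E\lten_\Gamma T)\cong E\lten_\Gamma\cHom_A(T,T\ten_ADA)\cong E\lten_\Gamma D\Gamma
\]
for $E\in\cd(\Gamma)$. So $F(\nu^nT)$ is the $n$-th derived tensor power of $D\Gamma$. The top cohomology of $D\Gamma$ is $DH$, in degree $m$. By \eqref{eq:top},
\[
\Hom(T,\nu^nT[nm])\cong (DH)^{\ten_{\Gamma_0}n}.
\]
As $DA$ is concentrated in degree $0$, the complex $\nu^nT$ has no cohomology above degree $s'$. Hence the left-hand side vanishes when $nm>s'-s$.
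\end{proof}

\begin{corollary}\label{c:corner}
In Proposition~\ref{p:nilpotent}, suppose that $T=X\oplus P$ with $P$ indecomposable. Let $h:P\to P[-m]$ satisfy $g[-m]\circ h=0$ for all $g:P\to X$, and $h\circ g'=0$ for all $g':X\to P$. Then $h=0$.
\end{corollary}
\begin{proof}
Let $e\in\Gamma_0$ be the idempotent of $X$. The maps $h$ in question form the sub-bimodule
\[
H'=\{h\in H\mid e\Gamma_0h=0=h\Gamma_0e\}.
\]
It is a bimodule over $R=\Gamma_0/\Gamma_0e\Gamma_0$, which is a quotient of the local algebra $\End(P)$. Over a local algebra, the tensor product of two non-zero finite-dimensional modules is non-zero, since it maps onto the tensor product of their tops. If $H'\ne0$, then all tensor powers of $DH'$ are therefore non-zero. They are quotients of those of $DH$, which contradicts Proposition~\ref{p:nilpotent}.
\end{proof}

\subsection{The complements of $X$}
In this subsection $r(A)=2$, and we fix a recollement \eqref{eq:R} with $B$ and $C$ local. Thus $X$ is indecomposable. A \emph{complement} is an indecomposable object $P$ such that $X\oplus P$ is silting.

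\begin{lemma}\label{l:complement}
Complements exist. If $P$ is one, then $i^*P$ is a shift of $B^d$ for some $d\geq1$.
\end{lemma}
\begin{proof}
Regard $\mathcal Q=\per A/\thick(X)$ as a dense subcategory of $\per B$. The group $K_0(\mathcal Q)\cong\Z^2/\Z[X]$ is infinite. By \cite[Theorem 2.1 and Corollary 2.3]{Thomason}, it embeds into $K_0(\per B)=\Z[B]$, and an object of $\per B$ lies in $\mathcal Q$ if and only if its class lies in this subgroup. So $\mathcal Q$ contains a non-zero free module, which is a silting object of $\mathcal Q$. By (S2) and (S1), $X$ has a complement.

For any complement $P$, the object $i^*P$ is non-zero and presilting by (S2). Since $B$ is local, Lemma~\ref{l:ends} shows that its minimal representative has only one non-zero term.
\end{proof}

By (S1) there are complements $P_n$, $n\in\Z$, and triangles
\begin{equation}\label{eq:mutation}
P_n\xrightarrow{\ u_n\ }X^{r_n}\longrightarrow P_{n+1}\longrightarrow P_n[1]
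\end{equation}
in which $u_n$ is a left $\add X$-approximation. Put
\[
M_n=\RHom_A(X,P_n)\in\cd^b(\fmod C),\qquad N_n=\RHom_A(P_n,X)\in\cd^b(\fmod C^\op).
\]
These complexes have no cohomology in positive degrees. We call a complex a \emph{module} if it has no cohomology outside degree $0$.

\begin{proposition}\label{p:alternative}
There is an integer $n$ for which one of the following holds.
\begin{itemize}
\item[(I)] $M_n$ and $N_n$ are modules, and $T=X\oplus P_n$ is tilting. If $e\in A'=\End(T)$ is the idempotent of $X$, then $A'eA'$ is stratifying and $A'/A'eA'$ is a matrix algebra over $B$.
\item[(II)] $\Hom(\nu X,X[p])\neq0$ for some $p<0$, and the complexes $M_{n+1}$ and $N_n$ are non-zero and violate \eqref{eq:depth}.
\end{itemize}
\end{proposition}
\begin{proof}
From \eqref{eq:mutation} we get triangles $M_n\to C^{r_n}\to M_{n+1}\to M_n[1]$ and $N_{n+1}\to C^{r_n}\to N_n\to N_{n+1}[1]$. Hence
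\begin{equation}\label{eq:shift}
H^pM_{n+1}\cong H^{p+1}M_n,\qquad H^pN_n\cong H^{p+1}N_{n+1}\qquad(p\leq-2).
\end{equation}
All these complexes are bounded. So the set $\mathcal M$ of those $n$ for which $M_n$ is a module is non-empty and closed under $n\mapsto n-1$. Likewise, the set $\mathcal N$ of those $n$ for which $N_n$ is a module is non-empty and closed under $n\mapsto n+1$.

\smallskip
\emph{Case 1: there is $n\in\mathcal M\cap\mathcal N$.} Put $P=P_n$ and $T=X\oplus P$. Suppose that $T$ is not tilting, and let $m$ be as in Proposition~\ref{p:nilpotent}. The spaces $\Hom(X,T[-m])$ and $\Hom(T,X[-m])$ vanish. So there is a non-zero map $P\to P[-m]$, and it satisfies the conditions of Corollary~\ref{c:corner}. This contradiction shows that $T$ is tilting.

Transport the recollement to $\cd(A')$, so that $X$ becomes $eA'$. The canonical triangle of $A'$ is
\[
A'e\lten_{eA'e}eA'\longrightarrow A'\longrightarrow i_*i^*A'\longrightarrow (A'e\lten_{eA'e}eA')[1].
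\]
We have $H^p(i_*i^*A')=\Hom(i^*P,i^*P[p])$. By Lemma~\ref{l:complement}, this vanishes for $p\neq0$ and is a matrix algebra over $B$ for $p=0$. The first term of the triangle has no cohomology in positive degrees. By the long exact sequence it is therefore a module which embeds into $A'$, with quotient $\End(i^*P)$. This proves (I).

\smallskip
\emph{Case 2: $\mathcal M\cap\mathcal N=\emptyset$.} Then $\mathcal M$ has a largest element $n$. Put $P=P_n$, $u=u_n$, $r=r_n$ and $T=X\oplus P$. By \eqref{eq:shift} and the choice of $n$,
\[
M_n\text{ is a module},\qquad \inf M_{n+1}=-1,\qquad \inf N_n=-q\ \text{ for some }q\geq1.
\]

We first show that $\Hom(\nu X,X[-q])\neq0$. Use the notation of Section~\ref{ss:silting}. Let $e\in\Gamma_0$ be the idempotent of $X$, and let $S$ be the unique simple $\Gamma_0$-module killed by $e$. Since $H^pF(\nu X)=D\Hom(X,T[-p])$, the object $F(\nu X)$ lies in the heart and equals $D(\Gamma_0e)$. The lowest cohomology of $FX$ is $K=\Hom(P,X[-q])$, in degree $-q$. Therefore
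\[
\Hom(\nu X,X[-q])\cong\Hom_{\Gamma_0}(D(\Gamma_0e),K).
\]
As $K\neq0$ and $Ke=0$, the module $K$ contains $S$. As $H^{-1}M_{n+1}\ne0$, there is a non-zero $z:X\to P$ with $uz=0$. Every map $P\to X$ factors through $u$, so $e\Gamma_0z=0$. Thus $\Gamma_0e$ has a non-zero submodule killed by $e$, and $D(\Gamma_0e)$ maps onto $S$. So the displayed space is non-zero.

Next let $m\geq q$ be maximal with $\Hom(T,T[-m])\neq0$. Since $\Hom(X,P[-m])=0$ and $u$ is an approximation, Corollary~\ref{c:corner} says that
\[
u_*:\Hom(P,P[-m])\longrightarrow\Hom(P,X^r[-m])
\]
is injective. If $m>q$, then the target vanishes, and hence so does all of $\Hom(T,T[-m])$. So $m=q$. The exact sequence
\[
\Hom(P,X^r[p])\to\Hom(P,P_{n+1}[p])\to\Hom(P,P[p+1])\xrightarrow{u_*}\Hom(P,X^r[p+1])
\]
now gives
\begin{equation}\label{eq:vanishing}
\Hom(P,P_{n+1}[p])=0\quad\text{for }p\leq-q-1.
\end{equation}
Apply $\RHom_A(P,?)$ to the canonical triangle of $P_{n+1}$. We have $j_!j^*P_{n+1}=M_{n+1}\lten_CX$, and $P$ is compact. So we obtain a triangle whose first three terms are
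\[
M_{n+1}\lten_CN_n\longrightarrow\RHom_A(P,P_{n+1})\longrightarrow\RHom_B(i^*P,i^*P_{n+1}).
\]
By \eqref{eq:mutation}, $i^*P_{n+1}\cong i^*P[1]$. By Lemma~\ref{l:complement}, the third term thus has cohomology only in degree $-1$. Together with \eqref{eq:vanishing} this yields
\[
\inf(M_{n+1}\lten_CN_n)\geq-q>-1-q=\inf M_{n+1}+\inf N_n.
\]
This proves (II).
\end{proof}

\subsection{The main results}

\begin{theorem}\label{t:criterion}
Let $r(A)=2$, and consider a recollement \eqref{eq:R} with $B$ and $C$ local. It is stratifying up to derived equivalence if and only if $\Hom(\nu X,X[p])=0$ for all $p<0$. This is the case under each of the following conditions:
\begin{itemize}
\item[(i)] $C$ satisfies the depth inequality;
\item[(ii)] the recollement extends downwards;
\item[(iii)] the recollement extends upwards.
\end{itemize}
Moreover, the ideal $A'eA'$ of Proposition~\ref{p:alternative}\,{\rm(I)} is projective as a right module under {\rm(ii)}, and as a left module under {\rm(iii)}.
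\end{theorem}
\begin{proof}
The vanishing condition is necessary by \eqref{eq:nu}. It is sufficient because it excludes alternative (II) of Proposition~\ref{p:alternative}. Condition (i) also excludes (II).

Under (ii), the functor $\RHom_A(X,?)$ sends $\per A$ to $\per C$, so all $M_n$ are perfect. By Lemma~\ref{l:perfect}, (II) is impossible, and the module $M_n$ in (I) is free. Hence $A'e=C\oplus M_n$ is free over $eA'e=C$, and $A'eA'\cong A'e\ten_CeA'$ is a projective right $A'$-module.

Under (iii), the functor $\RHom_A(?,X)$ sends $\per A$ to $\per C^\op$, so all $N_n$ are perfect. In the same way (I) holds, $eA'=C\oplus N_n$ is a free left $C$-module, and $A'eA'$ is a projective left $A'$-module.
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ be a finite-dimensional $k$-algebra with two simple modules.
\begin{itemize}
\item[(a)] $A$ is derived equivalent to a quasi-hereditary algebra if and only if $\cd(\Mod A)$ has a stratification whose simple factors are division algebras.
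\item[(b)] $A$ is derived equivalent to a properly stratified algebra if and only if $\cd^b(\fmod A)$ has a non-trivial recollement.
\item[(c)] $A$ is derived equivalent to a right standardly stratified algebra if and only if $\cd^-(\Mod A)$ has a non-trivial recollement. The same holds with `left' in place of `right'.
\end{itemize}
\end{theorem}
\begin{proof}
The `if' parts of (b) and (c) follow from Lemma~\ref{l:ladder} and Theorem~\ref{t:criterion}. In (b), conditions (ii) and (iii) hold for the same recollement, so the same ideal $A'eA'$ is projective on both sides.

Conversely, let $A'$ be derived equivalent to $A$, and let $e\in A'$ be a primitive idempotent such that $A'eA'$ is a projective right module. This ideal is stratifying and lies in $\add eA'$. So $A'e=(A'eA')e$ is projective over $eA'e$, and the associated recollement extends downwards. Similarly, if $A'eA'$ is a projective left module, then $eA'$ is projective over $eA'e$, and the recollement extends upwards. Lemma~\ref{l:ladder} gives the `only if' parts of (b) and (c).

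For (a), Lemma~\ref{l:recollement}(a) shows that a stratification by division algebras is a single recollement \eqref{eq:R} in which $B$ and $C$ are division algebras. It extends in both directions, because every object of $\cd^b(\fmod C)$ or $\cd^b(\fmod C^{\op})$ is perfect. So $A$ is derived equivalent to an algebra $A'$ in which $A'eA'$ is projective, $eA'e\cong C$, and $A'/A'eA'$ is a matrix algebra over $B$. This algebra is quasi-hereditary. The converse follows from the recollement attached to a heredity ideal.
\end{proof}

\begin{corollary}\label{c:dichotomy}
Over any field, a finite-dimensional algebra of finite global dimension with two simple modules is derived simple or derived equivalent to a quasi-hereditary algebra.
\end{corollary}
\begin{proof}
In a non-trivial recollement, the local algebras $B$ and $C$ have finite global dimension by Lemma~\ref{l:recollement}(a). Their simple modules are then free by Lemma~\ref{l:perfect}, so they are division algebras. Apply Theorem~\ref{t:main}(a).
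\end{proof}

No assumption on $B$ is needed in Theorem~\ref{t:criterion}. For instance, if only $C$ is a division algebra, then $A$ is derived equivalent to an algebra with a non-zero heredity ideal. By Example~\ref{ex:depth}, the recollement is also stratifying up to derived equivalence whenever $C$ has radical square zero or is a modular group algebra of a $p$-group.

\section{A family of examples}\label{s:example}

We now turn every failure of the depth inequality into a recollement that is not stratifying up to derived equivalence. One small instance of the construction proves Theorem~\ref{t:3}.

\subsection{The construction}\label{ss:construction}
Let $C$ be a finite-dimensional local algebra, and let $\Lambda$ be the algebra of upper triangular $2\times2$ matrices over $C$. Denote by $e_1,e_2$ the diagonal matrix units and by $a\in e_1\Lambda e_2$ the remaining one. We embed $C$ diagonally, so that it commutes with $e_1$, $e_2$ and $a$.

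A right $\Lambda$-module $G$ is a $C$-linear map $\varphi:G_1\to G_2$, where $G_i=Ge_i$ and $\varphi(g)=ga$. A left $\Lambda$-module $W$ is a $C$-linear map $\psi:W_2\to W_1$, where $W_i=e_iW$ and $\psi(w)=aw$. The exact sequence of bimodules
\[
0\to\Lambda e_1\ten_Ce_2\Lambda\to(\Lambda e_1\ten_Ce_1\Lambda)\oplus(\Lambda e_2\ten_Ce_2\Lambda)\to\Lambda\to0
\]
gives
\begin{equation}\label{eq:cone}
G\lten_\Lambda W\cong\Cone\Bigl(G_1\lten_CW_2\xrightarrow{(1\ten\psi,\,-\varphi\ten1)}(G_1\lten_CW_1)\oplus(G_2\lten_CW_2)\Bigr).
\end{equation}

We call a pair $(G,W)$ of finite-dimensional modules \emph{admissible} if
\begin{itemize}
\item[(A1)] $G_2$ is free over $C$;
\item[(A2)] neither $\varphi$ nor $\psi$ is injective;
\item[(A3)] $\Tor^\Lambda_p(G,W)=0$ for all $p>0$.
\end{itemize}

Let $Z$ be the right $\Lambda$-module given by the identity map of $C/\rad C$. Note that $a$ induces bijections $Ze_1\to Ze_2$ and $e_2DZ\to e_1DZ$. For an admissible pair, put $J=G\ten_\Lambda W$ and form the $\Lambda$-bimodules
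\[
U=DZ\ten_kG,\qquad V=W\ten_kZ,\qquad U\ten_\Lambda V=DZ\ten_kJ\ten_kZ.
\]
Let $A(G,W)$ be the quotient of the tensor algebra of $U\oplus V$ over $\Lambda$ by the relations $UU=VV=VU=0$. Thus
\[
A(G,W)=\Lambda\oplus U\oplus V\oplus(U\ten_\Lambda V).
\]
This algebra is $\Z^2$-graded, with the four summands in degrees $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$. Its radical is the sum of $\rad\Lambda$ and the last three summands, so it has two simple modules. We regard $\Lambda$-modules as $A(G,W)$-modules through the projection onto $\Lambda$.

\subsection{The recollement}
Let $A=A(G,W)$, and consider the complex
\[
X=(e_2A\xrightarrow{\ a\cdot\ }e_1A)\qquad\text{in degrees }-1,0.
\]

\begin{proposition}\label{p:recollement}
There is a non-trivial recollement \eqref{eq:R} with right-hand algebra $C$ and $j_!(C)=X$. It satisfies $\Hom(\nu X,X[-1])\neq0$.
\end{proposition}
\begin{proof}
The complex $\cEnd_A(X)$ is
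\[
e_2Ae_1\longrightarrow e_1Ae_1\oplus e_2Ae_2\longrightarrow e_1Ae_2,
\]
with differentials given by left and right multiplication by $a$. It splits according to the four summands of $A$. The parts belonging to $U$ and $U\ten_\Lambda V$ are acyclic, because $a:e_2DZ\to e_1DZ$ is bijective. The part belonging to $V$ is acyclic, because $a:Ze_1\to Ze_2$ is bijective. The part belonging to $\Lambda$ has cohomology $C$ in degree $0$. So $\End(X)=C$ and $\Hom(X,X[p])=0$ for $p\neq0$.

Let $L:\cd(A)\to X^\perp$ be as in Section~\ref{ss:recollement}. We claim that $Y=L(e_1A)$ is a non-zero module. Put $I=U\oplus(U\ten_\Lambda V)$ and $\bar A=A/I=\Lambda\oplus V$. A module $E$ lies in $X^\perp$ exactly when $a:Ee_1\to Ee_2$ is bijective. Hence
\[
e_1\bar A=e_1\Lambda\oplus(W_1\ten_kZ)\in X^\perp.
\]
The right $A$-module $e_1I=e_1DZ\ten_k(G\ten_\Lambda\bar A)$ is a direct sum of copies of $G\ten_\Lambda\bar A$. By (A3), this module equals $G\lten_\Lambda\bar A$.

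By (A1), the identity map of $G_2$ defines a $\Lambda$-module isomorphic to $(e_1\Lambda)^s$ for some $s\geq0$. The pair $(\varphi,\mathrm{id})$ is a homomorphism $G\to(e_1\Lambda)^s$. The cohomology of its cone is killed by $e_2$. So this cone lies in the localising subcategory of $\cd(\Lambda)$ generated by $e_1\Lambda/a\Lambda$, which is the module $C\to0$. Since $a:e_2I\to e_1I$ is bijective,
\[
(e_1\Lambda/a\Lambda)\lten_\Lambda\bar A\cong(e_2\bar A\xrightarrow{\ a\cdot\ }e_1\bar A)\cong X\quad\text{in }\cd(A).
\]
Thus the cone of $G\lten_\Lambda\bar A\to(e_1\bar A)^s$ lies in $\Loc(X)$, and $L(G\ten_\Lambda\bar A)\cong(e_1\bar A)^s$. It follows that $L(e_1I)$ is a module. Applying $L$ to $0\to e_1I\to e_1A\to e_1\bar A\to0$ proves the claim.

As $L(X)=0$, we have $L(e_2A)\cong Y$. So $Y$ is a compact generator of $X^\perp$, and $\Hom(Y,Y[p])=\Hom(e_1A,Y[p])$ vanishes for $p\neq0$. This gives the recollement, with $B=\End(Y)$.

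Finally, $X$ and $\nu X$ are both concentrated in degrees $-1$ and $0$, so
\[
\Hom(\nu X,X[-1])\cong\Hom_A(H^0\nu X,H^{-1}X).
\]
The module $H^{-1}X$ contains the submodule $\ker\psi\ten_kZ$ of $e_2A$. The left module $D(H^0\nu X)$ is the kernel of $\cdot a:Ae_1\to Ae_2$, and it contains the submodule $DZ\ten_k\ker\varphi$. By (A2), $H^0\nu X$ therefore maps onto $Z$, and $Z$ embeds into $H^{-1}X$.
\end{proof}

\subsection{Admissible pairs and the depth inequality}

\begin{theorem}\label{t:depth}
For a finite-dimensional local algebra $C$, the following are equivalent.
\begin{itemize}
\item[(i)] $C$ satisfies the depth inequality.
\item[(ii)] Every recollement \eqref{eq:R} with right-hand algebra $C$ and with $r(A)=2$ is stratifying up to derived equivalence.
\item[(iii)] There is no admissible pair over $C$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{t:criterion} gives (i)$\Rightarrow$(ii). Together with Proposition~\ref{p:recollement}, it also gives (ii)$\Rightarrow$(iii).

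To prove (iii)$\Rightarrow$(i), suppose that $M$ and $N$ violate \eqref{eq:depth}. After shifting, $\inf M=\inf N=0$ and $H^p(M\lten_CN)=0$ for $p\leq0$. Represent $M$ by a right bounded complex $Q$ of finitely generated free modules. Put
\[
G_1=\cok(Q^{-1}\to Q^0),\qquad G_2=Q^1,
\]
and let $\varphi$ be induced by the differential. Then $\ker\varphi=H^0M\neq0$. Let $G^\bullet$ be the complex $G_1\to G_2$ in degrees $0,1$. It is the cone of $Q^{\geq2}\to M$, and $Q^{\geq2}\ten_CN$ has no cohomology below degree $2$. Hence $H^p(G^\bullet\lten_CN)=0$ for $p\leq0$.

The same construction applied to $N$ gives a complex $W^\bullet=(W_2\xrightarrow{\psi}W_1)$ in degrees $0,1$, with $W_1$ free and $\ker\psi\neq0$. Since $\inf G^\bullet=0$, the same argument gives $H^p(G^\bullet\lten_CW^\bullet)=0$ for $p\leq0$. By \eqref{eq:cone}, the last corner of this tensor product fits into a triangle
\[
(G_2\ten_CW_1)[-2]\longrightarrow G^\bullet\lten_CW^\bullet\longrightarrow(G\lten_\Lambda W)[-1]\longrightarrow(G_2\ten_CW_1)[-1].
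\]
Thus $\Tor_p^\Lambda(G,W)\cong H^{1-p}(G^\bullet\lten_CW^\bullet)=0$ for $p\geq1$, and $(G,W)$ is admissible.
\end{proof}

\subsection{An algebra of dimension 32}
Let
\[
C=k\langle x,y\rangle/(x^2,y^2,xy),
\]
with basis $1,x,y,yx$. Let $G_1=k[t]/(t^2)$, with both $x$ and $y$ acting as $t$, and let $G_2=0$. Let $W_2=C/Cx$ and $W_1=C$, and let $\psi$ be right multiplication by $y$. The kernel of $\psi$ is spanned by the class $\bar y$ of $y$. So (A1) and (A2) hold.

The left annihilator of $x$ is $Cx$. Hence $W_2$ has the free resolution $\cdots\xrightarrow{\cdot x}C\xrightarrow{\cdot x}C$, and \eqref{eq:cone} shows that $G\lten_\Lambda W$ is the complex
\[
\cdots\xrightarrow{\ t\ }G_1\xrightarrow{\ t\ }G_1\xrightarrow{\ t\ }G_1
\]
ending in degree $0$. Thus (A3) holds and $J=G_1/G_1t\cong k$. In particular, $C$ fails the depth inequality. From now on $A=A(G,W)$. Its four summands have dimensions $12$, $4$, $12$ and $4$.

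We record three subspaces of $A$.
\begin{itemize}
\item[(1)] The right ideal $\bar y\ten Z\subseteq e_2A$ is isomorphic to $Z$, and it is killed by $\rad A$ on the left. Indeed, $\bar y$ is killed by $x$, $y$ and $a$, and $G\ten\bar y=0$ in $J$ because $Ge_2=0$.
\item[(2)] The left ideal $DZ\ten t\subseteq Ae_1$ is isomorphic to $DZ$, and it is killed by $\rad A$ on the right. Indeed, $t$ is killed by $x$, $y$ and $a$, and $t\ten W=0$ in $J$.
\item[(3)] The non-zero space $e_1DZ\ten J\ten Ze_2\subseteq e_1Ae_2$ is killed by $\rad A$ on both sides.
\end{itemize}

\begin{lemma}\label{l:unique}
Every tilting complex over $A$ is a shift of a projective module.
\end{lemma}
\begin{proof}
Otherwise there is a minimal tilting complex $T$ with extreme non-zero terms $T^{-\ell}$ and $T^0$, where $\ell>0$. By Lemma~\ref{l:ends}, one of these terms lies in $\add e_1A$ and the other in $\add e_2A$.

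Suppose that $T^0\in\add e_2A$. Left multiplication by a non-zero element of (3) gives a non-zero map $T^0\to e_2A\to e_1A\to T^{-\ell}$. By minimality it is a chain map $T\to T[-\ell]$, and for degree reasons there are no non-zero homotopies. This is impossible for a tilting complex.

Suppose that $T^0\in\add e_1A$. The differentials of $T$ act by left multiplication with radical elements, so $Z$ embeds into $H^{-\ell}T$ by (1). The differentials of $\Hom_A(T,A)$ act by right multiplication with radical elements, so $DZ$ embeds into $H^0\Hom_A(T,A)=D(H^0\nu T)$ by (2). Hence
\[
\Hom(\nu T,T[-\ell])\cong\Hom_A(H^0\nu T,H^{-\ell}T)\neq0,
\]
which contradicts \eqref{eq:nu}.
\end{proof}

\begin{theorem}\label{t:example}
The $32$-dimensional algebra $A$ has two simple modules and is not derived simple. No algebra derived equivalent to $A$ has a non-trivial stratifying ideal.
\end{theorem}
\begin{proof}
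By Proposition~\ref{p:recollement}, $A$ is not derived simple. By Lemma~\ref{l:unique}, every algebra derived equivalent to $A$ is Morita equivalent to $A$. Morita equivalences preserve stratifying ideals, so it remains to show that neither $Ae_1A$ nor $Ae_2A$ is stratifying. We use the $\Z^2$-grading, noting that $e_2Ae_1$ vanishes in degree $(0,0)$.

The component of degree $(1,0)$ of $e_2Ae_1\ten_{e_1Ae_1}e_1Ae_2$ is $e_2Ue_1\ten_Ce_1\Lambda e_2\cong G_1$. Multiplication sends it to $e_2Ue_2=0$. The component of degree $(0,1)$ of $e_1Ae_2\ten_{e_2Ae_2}e_2Ae_1$ is $e_1\Lambda e_2\ten_Ce_2Ve_1\cong W_2$. Multiplication sends it to $e_1Ve_1\cong W_1$ by $\psi$. So the map $Ae_i\ten_{e_iAe_i}e_iA\to A$ is not injective for $i=1$ or for $i=2$.
\end{proof}

\begin{remark}
The shape of this example was suggested by the modules of Ringel and Zhang \cite{RZ}. They found a local algebra $C$ with a left module $W_2$ which satisfies $\Ext^p_C(W_2,C)=0$ for $p>0$ and does not embed into a free module. If $\psi$ is a left $\add C$-approximation of $W_2$ and $G=(DC\to0)$, then \eqref{eq:cone} shows that $(G,W)$ is admissible. Their construction needs an element of infinite multiplicative order in $k$, whereas the one above works over every field.
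\end{remark}

\begin{remark}
In Proposition~\ref{p:recollement} the object $L(A)=Y\oplus Y$ is a module. So these recollements are still induced by homological ring epimorphisms, which are not surjective; see \cite[Section 2]{AKLY2}. We do not know whether, for two simple modules, every recollement becomes induced by a homological ring epimorphism after a derived equivalence.
\end{remark}

\end{document}
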